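# The one-cut problem for monomial weights on complex contours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huybrechs, Kuijlaars and Lejon proved that the zeros of the orthogonal polynomials for a quintic monomial potential accumulate on a single arc. They asked whether this holds in every degree. We answer the question for every degree and every pair of sectors. The answer is yes up to degree 14 and no in every degree from 15 on. The single arc survives exactly when the two sectors are adjacent or their separation reaches a threshold. The threshold angle tends to about 29.44°, a value determined by the first complex zero of the error function.

## 1. Introduction and results

Let $V$ be a polynomial of degree $d$. Let $\Gamma$ join two of the $d$ sectors in which $\operatorname{Re}V\to+\infty$, and let $p_n\not\equiv0$ be a polynomial of degree at most $n$ with
$$\int_\Gamma z^l p_n(z)e^{-nV(z)}\,\mathrm dz=0,\qquad 0\le l<n.$$
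The normalized zero counting measures of $p_n$ converge to a probability measure $\mu$. Its support $\Sigma$ is a finite union of disjoint Jordan arcs (Section 2). The problem is *one-cut* if $\Sigma$ is connected.

For a monomial $V$, a rotation and a dilation reduce every choice of two sectors to
$$V(z)=(-1)^m z^d/d,\qquad\text{sectors centred at }\arg z=\pm m\pi/d,\qquad 1\le m\le d/2.\tag{1}$$
Thus the sectors are $m$ steps apart. We call this the case $(d,m)$.

**Previous results.** The case $m=d/2$ is the classical Freud weight, for which $\Sigma$ is a segment [ST]. Deaño, Huybrechs and Kuijlaars [DHK] proved that $(3,1)$ is one-cut. Huybrechs, Kuijlaars and Lejon [HKL] proved this for $(5,1)$ and $(5,2)$, and found the one-cut range of a cubic family. They posed the open problem of whether $V=-iz^d/d$ is one-cut for every $d$ and every class of contours symmetric in the imaginary axis.

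Detailed phase diagrams are now known for cubic [BDY, BBDY] and quartic [BT, BGM] families. In general degree, the one-cut property appears as a hypothesis, for example in [GKL]. I know of no earlier result deciding a case of (1) with $d\ge6$ and $m<d/2$.

**New results.** Let $\zeta_1=1.450616\ldots+1.880943\ldots i$ be the zero of $\operatorname{erf}$ of least modulus in the open first quadrant. Write $\zeta_1^2=(i-b_*)k_*$, so that $b_*=0.26271\ldots$ and $k_*=5.45705\ldots$. Put
$$\kappa=\frac{\arctan b_*}{\pi}=0.081777\ldots,\qquad \kappa_1=\frac14-\frac\kappa2+\frac1\pi\Big(\frac{k_*}2-\frac1{4b_*}\Big)=0.7747\ldots$$

**Theorem 1.** For each $d\ge4$ there is an integer $m_*(d)\in[2,d/2]$ such that
$$(d,m)\text{ is one-cut}\iff m=1\ \text{ or }\ m\ge m_*(d).$$
The arc is then analytic, except possibly when $m=m_*(d)\ge3$. Moreover:

- **(a)** $m_*$ is nondecreasing, and $m_*(d)=2$ if and only if $d\le14$.
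- **(b)** $\kappa d-\frac12<m_*(d)\le\lceil\kappa d+\frac94\rceil$ for all $d\ge4$.
- **(c)** $m_*(d)=\lceil\kappa d+\kappa_1+O(1/d)\rceil$ as $d\to\infty$.
- **(d)** For $m=2$ and $d\ge15$, the support consists of exactly two disjoint analytic arcs.

So the problem of [HKL] has a negative answer. The counterexample of least degree is $V=-iz^{15}/15$, with the sectors centred at $-\pi/2\pm2\pi/15$. On the other hand, $m=\lfloor d/2\rfloor$ is one-cut in every degree. This is the case arising in Gaussian quadrature of oscillatory integrals, where a single arc was observed numerically in [DHK].

Theorem 1 rests on an exact criterion. For $0<\theta<\pi/2$ and $0<t<2d\theta$, put $\psi=\theta-t/d$ and
$$W_{d,\theta}(t)=\frac{\cos^{d-1}\psi}{\sqrt{\cos^2\psi-\cos^2\theta}},\qquad T[W](k)=\int_0^k\sin(k-t)W(t)\,\mathrm dt .$$
Write $T_{d,\theta}=T[W_{d,\theta}]$. Let $\cos\theta_{d,m}$ be the $m$-th largest zero of the Legendre polynomial $P_{d-1}$.

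**Theorem 2.** Let $1\le m<d/2$, $\theta=\theta_{d,m}$ and $L=d\theta$. Then $(d,m)$ is one-cut if and only if $T_{d,\theta}\ge0$ on $[0,L]$. In that case $\Sigma$ has endpoints $\rho e^{\pm i\theta}$, where $\rho=(2/|P_d(\cos\theta)|)^{1/d}$, and it meets each ray with $|\arg z|\le\theta$ exactly once. It is analytic if $T_{d,\theta}>0$ on $(0,L]$.

We also bound the number of arcs, for a larger family of potentials.

**Theorem 3.** Let $1\le m<d/2$, $K\ge0$ and $V=(-1)^mz^d/d+Kz$, with the sectors of (1). Then $\Sigma$ lies in the wedge $|\arg z|\le m\pi/d$ and is a union of at most $m$ analytic arcs.

For $m=1$ this extends the part $K\le0$ of [HKL, Theorem 1.1(a)] to every degree. (Their $K$ has the opposite sign.)

Apart from elementary estimates, the only numerical inputs are the tabulated first two zeros of $\operatorname{erf}$ and four polynomial evaluations in Section 5. I do not determine the exact number of arcs in the disconnected cases with $m\ge3$.

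## 2. Background

For a probability measure $\nu$, let $U^\nu(z)=-\int\log|z-s|\,\mathrm d\nu(s)$ and $E(\nu)=\int(U^\nu+\operatorname{Re}V)\,\mathrm d\nu$. Let $\mathcal E(\Gamma)$ be the minimum of $E$ over probability measures on $\Gamma$. The minimizer is the equilibrium measure of $\Gamma$.

An *admissible curve* has finitely many analytic pieces and ends in two rays, one in each chosen sector. Such curves belong to the class of contours used in [KS], which are connected finite unions of $C^1$ arcs joining the two sectors. We use two known results.

**(A)** [KS, Theorem 2.3 and the discussion after Theorem 2.4]. The functional $\mathcal E$ attains its maximum on this class, and all maximizers have the same equilibrium measure $\mu$. The square of
$$y(z)=\tfrac12V'(z)-\int\frac{\mathrm d\mu(s)}{z-s}$$
is a polynomial $Q$. The support $\Sigma$ is a finite union of trajectories of $-Q\,\mathrm dz^2$ joining zeros of $Q$, and $y$ changes sign across them.

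**(B)** [GR, Theorem 3], as stated in [KS, Theorem 2.4]. Suppose a contour in the class has equilibrium measure $\nu$, with $\mathbb C\setminus\operatorname{supp}\nu$ connected. Suppose it has the *S-property*: off a finite set, $\operatorname{supp}\nu$ is locally an analytic arc on which the two normal derivatives of $U^\nu+\frac12\operatorname{Re}V$ agree. Then the zero counting measures converge to $\nu$. This applies to the maximizers in (A), so necessarily $\nu=\mu$.

Let $u=U^\mu+\frac12\operatorname{Re}V-\ell$, with $\ell$ chosen so that $u=0$ on $\Sigma$. Then $u$ is continuous, harmonic off $\Sigma$ with $2\partial_zu=y$, and nonnegative on every maximizer.

**Lemma 4.** The set $\{u\ge0\}$ contains a simple admissible curve $\Gamma$ ending along the bisectors of the two sectors. Every admissible curve in $\{u\ge0\}$ is a maximizer, and hence contains $\Sigma$.

*Proof.* The zero set of $u$ is locally a finite union of trajectories. So points joined by a path in $\{u\ge0\}$ are joined there by a piecewise analytic path. A maximizer joins distant points of closed subsectors of the two sectors, where $u>0$. Extend such a path along circular arcs and the bisectors, and erase loops.

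If $\nu$ is the equilibrium measure of an admissible curve in $\{u\ge0\}$, then
$$E(\nu)-E(\mu)=\int U^{\nu-\mu}\,\mathrm d(\nu-\mu)+2\int u\,\mathrm d\nu\ge0 .$$
So the curve is a maximizer. ∎

In particular, the components of $\Sigma$ are Jordan arcs.

We also need the classical bounds [Sz, §6.21]
$$(m-\tfrac14)\pi<d\,\theta_{d,m}\le m\pi\qquad(1\le m\le d/2),\tag{2}$$
with equality only for $m=d/2$. At a zero $x$ of $P_{d-1}$ we have $d\,P_d(x)=(x^2-1)P_{d-1}'(x)$. Hence $P_d(\cos\theta_{d,m})$ has sign $(-1)^m$.

## 3. Proof of Theorem 2

### 3.1. A function that is monotone on rays

Fix $1\le j\le d/2$. Put $\theta=\theta_{d,j}$, $L=d\theta$, $x=\cos\theta$, $a=e^{i\theta}$ and $c=1/P_d(x)$. Let $J$ be the segment $[\bar a,a]$, and let $R(z)=\sqrt{z^2-2xz+1}\sim z$ be cut along $J$. Define
$$h(z)=\sum_{l=0}^{d-2}P_l(x)z^{d-2-l},\qquad Y=c\,hR .$$
Since $1/R=\sum_lP_l(x)z^{-l-1}$ and $P_{d-1}(x)=0$, we have $Y=cz^{d-1}-1/z+O(z^{-2})$. The polynomial $R\,(zY'-(d-1)Y)$ therefore tends to $d$ at infinity. Hence
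$$zY'-(d-1)Y=d/R.\tag{3}$$
This is a complex form of the scaling relation behind the Ullman distribution [ST]. Xue and Zhang [XZ] use a similar identity, with endpoints given by a zero of a Legendre function, for a Green equilibrium problem.

Let $g=\log|(z-x+R)/\sin\theta|$. It is the Green function of $\mathbb C\setminus J$ with pole at infinity, so $g>0$ off $J$. Put
$$v=\tfrac1d\operatorname{Re}(zY)-g=\tfrac cd\operatorname{Re}z^d-\log|z|+O(1)\qquad(z\to\infty).$$
By (3), $2\partial_zv=Y$. Replacing $R$ by $-R$ changes the sign of $v$. So $v$ continues harmonically across $J$ to $-v$, and $|v|$ is continuous in $\mathbb C$. Also $v(a)=v(\bar a)=0$.

In polar coordinates $z=re^{i\psi}$ we have $r\partial_rv=\operatorname{Re}(zY)=d(v+g)$. That is,
$$\partial_r\big(r^{-d}v\big)=d\,r^{-d-1}g>0\qquad\text{off }J.\tag{4}$$
Call the ray $\arg z=\psi$ *descending* if $c\cos d\psi<0$. On such a ray $r^{-d}v$ has a negative limit. By (4), $v<0$ on the part of the ray beyond $J$, and on the whole open ray if it misses $J$.

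Now let $\theta<\pi/2$, so that $v(0)=-g(0)<0$. On the rays $\psi=\pm\theta$, the function $v$ is negative for $r<1$ and positive for $r>1$. A ray with $|\psi|<\theta$ meets $J$ at $z_\psi=xe^{i\psi}/\cos\psi$. On the inner side of $J$, which faces the origin,
$$R(z_\psi)=-\frac{\sqrt{\cos^2\psi-x^2}}{\cos\psi},\qquad \mathrm dz_\psi=\frac{ix}{\cos^2\psi}\,\mathrm d\psi .$$
Equation (3) says that $(z^{1-d}Y)'=d\,z^{-d}/R$. Integrate this from $a$ along the inner side. With $k=d(\theta-\psi)$ and $T=T_{d,\theta}$, the result is
$$z_\psi Y_{\rm in}(z_\psi)=\frac{x\,\big(T(k)+iT'(k)\big)}{\cos^d\psi},\qquad v_{\rm in}(z_\psi)=\frac{x\,T(k)}{d\cos^d\psi}.\tag{5}$$
Conjugation symmetry and the value at $\psi=0$ give
$$T(2L-k)=T(k),\qquad T'(L)=0,\qquad T(L)=-c\,h(x)\sin\theta.\tag{6}$$

### 3.2. Sufficiency

Suppose $T\ge0$ on $[0,L]$, and hence on $[0,2L]$. By (4) and (5), each segment $[0,z_\psi]$ with $|\psi|\le\theta$ contains exactly one zero of $|v|$. These zeros form a compact set, so they depend continuously on $\psi$. They form a Jordan arc $\gamma$ from $\bar a$ to $a$, made of trajectories of $-Y^2\mathrm dz^2$.

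The arc meets $J$ only at the finitely many points corresponding to zeros of $T$. Elsewhere on $\gamma$ we have $\partial_rv>0$, so $\gamma$ is analytic there.

Put $\hat v=-v$ between $\gamma$ and $J$, and $\hat v=v$ elsewhere. This moves the cut from $J$ to $\gamma$. The function $\hat v$ is continuous, harmonic off $\gamma$, and equal to $-|v|$ near $\gamma\setminus J$. Finite sets are removable, so $\hat v$ is superharmonic in $\mathbb C$. Its Riesz measure is $\nu=\pi^{-1}|Y|\,|\mathrm dz|$ on $\gamma$.

The function $\hat v-U^\nu-\frac cd\operatorname{Re}z^d$ is harmonic in $\mathbb C$, and at infinity it equals $(\nu(\mathbb C)-1)\log|z|+O(1)$. So it is constant, and $\nu$ has mass one.

Attach to $\gamma$ the rays $\{re^{\pm i\theta}:r>1\}$, on which $\hat v>0$. By the variational conditions, $\nu$ is the equilibrium measure of this curve for the potential $2cz^d/d$. The S-property holds because $\hat v=-|v|$ near $\gamma\setminus J$.

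Take $j=m$. Then $V(\rho z)=2cz^d/d$, and by (2) the two rays lie in the prescribed sectors. By (B), $\Sigma=\rho\gamma$. This proves sufficiency and the description of $\Sigma$.

We record one more consequence of (4):
$$\hat v<0\quad\text{at all points of closed descending rays that are not on }\gamma.\tag{7}$$
If $\theta=\pi/2$, then $h$ is even and $v=0$ on $J$. In that case (7) holds with $\gamma=J$ and $\hat v=v$.

### 3.3. Necessity

Suppose $\Sigma$ is one arc, with endpoints $a_1,a_2$. Let $R_\Sigma=\sqrt{(z-a_1)(z-a_2)}\sim z$ be cut along $\Sigma$. Then $y/R_\Sigma$ has no jump and only removable singularities, so it is a polynomial. Hence the coefficients of $z^{-1}$ and $z^{-2}$ vanish in
$$\big(\tfrac12(-1)^mz^{d-1}-z^{-1}+O(z^{-2})\big)/R_\Sigma .$$
The first condition excludes $a_1a_2=0$, because no Taylor coefficient of $(1-s)^{-1/2}$ vanishes. Write $a_1a_2=\rho^2$ and $a_1+a_2=2\rho x$, with $\rho,x$ complex. The two conditions become
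$$P_{d-1}(x)=0,\qquad(-1)^m\rho^dP_d(x)=2.$$
Choose the sign of $\rho$ so that $x=\cos\theta_{d,j}$ with $j\le d/2$, and use $z/\rho$ as the variable. The potential becomes $2cz^d/d$, the endpoints become $a,\bar a$, and $y=c\,hR_\Sigma$. Thus $u$ is given by the formula for $v$ with $R_\Sigma$ in place of $R$. In particular, $|u|=|v|$.

Suppose $\theta<\pi/2$ and $T(k)<0$ for some $k$. On the corresponding ray, (4) and (5) give $v<0$ up to $J$ and $v>0$ beyond $J$. So $u$ has no zero on this closed ray. Nor has it a zero on a descending ray in the left half-plane, and such a ray exists. The two rays together separate $a$ from $\bar a$. This contradicts $u=0$ on $\Sigma$.

So the arc $\gamma$ of §3.2 exists, and $u=0$ on $\gamma\cup\Sigma$. If $\gamma\ne\Sigma$, their union would enclose a domain on which $u\equiv0$ by the maximum principle, which is impossible. Hence $\Sigma=\gamma$ and $u=\hat v$.

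The two tails of the curve $\Gamma$ of Lemma 4 start at $a$ and $\bar a$. By (7) they avoid all closed descending rays. They therefore end in the sectors centred at $\pm j\pi/d$. These are $j$ steps apart, so $j=m$, and the criterion holds. ∎

For $m=1$ we have $L<\pi$, so $T>0$ on $(0,L]$. **Thus $(d,1)$ always gives one analytic arc.**

## 4. Comparison of weights

The next two lemmas are elementary arguments of variation-diminishing type.

**Lemma 5.** Let $W_1,W_2$ be positive and integrable on $(0,k)$, with $W_2/W_1$ strictly increasing. Let $f$ be bounded, negative on $(0,q)$ and positive on $(q,k)$, where $0<q<k$. If $\int_0^kfW_1\ge0$, then $\int_0^kfW_2>0$.

In particular, for $0<k\le2\pi$, the inequality $T[W_1](k)\ge0$ implies $T[W_2](k)>0$.

*Proof.* With $\lambda=W_2(q)/W_1(q)$, we have $f\cdot(W_2-\lambda W_1)>0$ away from $q$. For the last claim take $f(t)=\sin(k-t)$. The case $k\le\pi$ is trivial. ∎

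**Lemma 6.** Let $L>2\pi$, and let $W$ be positive, continuous and integrable on $(0,L]$. Suppose $W$ strictly decreases on $(0,t_0]$ and strictly increases on $[t_0,L]$, where $0<t_0\le L$. If $T=T[W]$ satisfies $T(2\pi)\ge0$, then $T(k+2\pi)>T(k)$ for $0<k\le L-2\pi$.

*Proof.* Put $\Delta(t)=W(t+\pi)-W(t)$. Then
$$D(k):=T(k+2\pi)-T(k)=\int_k^{k+\pi}\sin(t-k)\Delta(t)\,\mathrm dt .$$
The function $\Delta$ is negative for $t\le t_0-\pi$, positive for $t\ge t_0$, and strictly increasing in between. So it is negative before some point $t_1\ge0$ and positive after it. Since $D(0)\ge0$, we have $t_1<\pi$.

For $k\ge t_1$, clearly $D(k)>0$. For $0<k<t_1$, the ratio $\mathbf 1_{t>k}\sin(t-k)/\sin t$ is nondecreasing on $(0,\pi)$. If $\lambda>0$ is its value at $t_1$, then
$$D(k)\ge\lambda D(0)+\int_\pi^{k+\pi}\sin(t-k)\Delta(t)\,\mathrm dt>0.\qquad∎$$

We now allow $d\ge4$ to be real in $W_{d,\theta}$. Since $\cos^2\psi-\cos^2\theta=\sin(\theta-\psi)\sin(\theta+\psi)$,
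$$\beta:=\frac{W_{d,\theta}'}{W_{d,\theta}}=\Big(1-\frac1d\Big)\tan\psi+\frac{\cot(\theta+\psi)-\cot(\theta-\psi)}{2d}.\tag{8}$$
The following condition will recur:
$$(d-1)\sin^2\theta>1.\tag{$*$}$$

**Lemma 7.** Let $L=d\theta$.

1. On $(0,L]$, $W_{d,\theta}$ has the shape required in Lemma 6. If $(*)$ fails, it is strictly decreasing.
2. If $(*)$ holds and $\theta<\theta'<\pi/2$, then $W_{d,\theta'}/W_{d,\theta}$ is strictly increasing on $(0,L)$.
3. If $d'>d$, then $W_{d,\theta}/W_{d',L/d'}$ is strictly increasing on $(0,L)$.
4. The sequence $d\,\theta_{d,m}$, $d\ge2m$, is strictly decreasing.

*Proof.* (1) The quantity $\cos\psi$ increases with $t$ up to the value $1$. The derivative of $W_{d,\theta}$ with respect to $\cos\psi$ has the sign of $(d-2)\cos^2\psi-(d-1)\cos^2\theta$.

(2) At fixed $d$ and $t$,
$$d\,\partial_\theta\beta=(d-1)\sec^2\psi-\csc^2(\theta+\psi).\tag{9}$$
For $\psi\ge0$ we have $\sin(\theta+\psi)\ge\sin\theta\cos\psi$. So (9) is positive under $(*)$, and $(*)$ persists as $\theta$ increases.

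(3) Put $\delta=1/d$ and $f(s)=(s\cot s)'$. At fixed $L$ and $t$,
$$\partial_\delta\beta=-\tan\psi+(d-1)\psi\sec^2\psi+\tfrac12\big(f(\theta+\psi)-f(\theta-\psi)\big).$$
The nonconstant Taylor coefficients of $s\cot s$ are nonpositive, so $f$ is concave on $(0,\pi)$. The last term is therefore at least its value at $\theta=\pi/2$, which is $-\tan\psi-\psi\sec^2\psi$. Hence
$$\partial_\delta\beta\ge(d-2)\psi\sec^2\psi-2\tan\psi>0.$$

(4) The function $\phi(t)=\sqrt{\sin\delta t}\,P_{d-1}(\cos\delta t)$ solves $\phi''+q\phi=0$, where
$$q=(1-\delta/2)^2+\frac{\delta^2}{4\sin^2\delta t}.$$
For $s=\delta t\le\pi/2$ we have $1-s\cot s\le\sin^2s$, which gives $\partial_\delta q\le-1+\delta<0$. Near $0$, $\phi$ is a multiple of $\sqrt t\,(1+O(t^2))$, so the Wronskian of two such solutions vanishes at $0$. Sturm's comparison theorem gives the claim. ∎

Combining parts 4, 2 and 3 gives the following.

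**Corollary 8.** Let $4\le2m<d<d'$, and suppose $(d',\theta_{d',m})$ satisfies $(*)$. Then $W_{d,\theta_{d,m}}/W_{d',\theta_{d',m}}$ is strictly increasing on $(0,d'\theta_{d',m})$.

For $2\pi/d<\theta<\pi/2$, call $(d,\theta)$ *good* if $T_{d,\theta}\ge0$ on $[0,2\pi]$. A good pair satisfies $(*)$, because a strictly decreasing weight has $T(2\pi)<0$.

If $3\le m<d/2$, then $d\,\theta_{d,m}>2\pi$ by (2). For such $m$, Theorem 2 and the results of this section give three facts.

- **(G1)** The case $(d,m)$ is one-cut if and only if $(d,\theta_{d,m})$ is good.
- **(G2)** If $(d,\theta)$ is good and $\theta<\theta'<\pi/2$, then $T_{d,\theta'}>0$ on $(0,d\theta']$.
- **(G3)** If $(d',m)$ is one-cut and $2m<d<d'$, then $(d,m)$ gives one analytic arc.

## 5. The transition at degree 15

Let $m=2$ and $d\ge5$. Use the notation of §3.1 with $j=2$, and write $W=W_{d,\theta}$. Then $c>0$ and $7\pi/4<L<2\pi$.

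**Step 1: if $T(L)>0$, then $T>0$ on $(0,L]$.** Since $T''+T=W$ and $T'(L)=0$,
$$T(L-\sigma)=T(L)\cos\sigma+\int_0^\sigma\sin(\sigma-s)W(L-s)\,\mathrm ds .$$
This is positive for $0\le\sigma\le\pi/2$. For $\pi/2<\sigma<3\pi/2$, the ray $\psi=\sigma/d$ is descending. By (4) the outer boundary value of $v$ at $z_\psi$ is then negative, so $T(L-\sigma)>0$ by (5). For the remaining $\sigma$ we have $L-\sigma<\pi$, where positivity is trivial.

**Step 2: if $T(L)\ge0$ in degree $d'$, then $T(L)>0$ in every degree $5\le d<d'$.** By (6), $\int_0^Le^{-it}W\,\mathrm dt=ie^{-iL}T(L)$. Therefore
$$T(L)\cos L=\int_0^L(-\sin t)W(t)\,\mathrm dt,\qquad\text{where }\cos L>0 .$$
If $W$ is strictly decreasing, this integral is less than $W(\pi)(\cos L-1)<0$. So $(*)$ holds in degree $d'$.

Let $L'=d'\theta_{d',2}<L$. By Corollary 8 and Lemma 5, the integral over $(0,L')$ is positive in degree $d$. The remaining part, over $(L',L)\subset(\pi,2\pi)$, is positive too.

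**Step 3: degrees 14 and 15.** Put $\tau=\tan\vartheta$ and $s=\tau^2/4$. Laplace's integral for the Legendre polynomials gives
$$\frac{P_l(\cos\vartheta)}{\cos^l\vartheta}=\sum_{r\ge0}\binom l{2r}\binom{2r}r(-s)^r .$$
Let $A(\tau)$ be this polynomial for $l=d-1$, and let $F(\tau)=\int_0^\tau A$. The positive zeros of $A$ are $\tau_m=\tan\theta_{d,m}$. Summing over $l\le d-1$ and using $\sum_{l<d}\binom l{2r}=\frac d{2r+1}\binom{d-1}{2r}$ gives
$$h(x)=d\,x^{d-2}F(\tau_2)/\tau_2 .$$
By (6), $T(L)$ and $F(\tau_2)$ have opposite signs.

For $d=14$,
$$F(\tau)/\tau=1-52s+858s^2-\tfrac{34320}7s^3+10010s^4-6552s^5+924s^6 .$$
At $s=1/20$ this equals $-0.00732\ldots$, and there $\tau=1/\sqrt5<11\pi/56<\tau_3$. Now $F$ is positive on $(0,\tau_1]$, and its minimum on $[\tau_1,\tau_3]$ is at $\tau_2$. Hence $F(\tau_2)<0$ and $T(L)>0$.

For $d=15$,
$$A=1-182s+6006s^2-60060s^3+210210s^4-252252s^5+84084s^6-3432s^7 .$$
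This equals $-0.00158\ldots$ at $s=0.04$ and $0.00084\ldots$ at $s=0.04004$. So $A$ has a zero with $0.4<\tau<0.4002$. There $15\arctan\tau\in(\pi,2\pi)$, so this zero is $\tau_2$ by (2).

Dividing the coefficient of $s^r$ by $2r+1$ gives $F(0.4)/0.4=0.00360\ldots$. Also $|A|\le(1+\tau^2)^7<3$ on $[0.4,0.4002]$. Hence $F(\tau_2)>0.0014-0.0006>0$ and $T(L)<0$.

By Steps 1–3 and Theorem 2, **$(d,2)$ gives one analytic arc for $d\le14$, and is not one-cut for $d\ge15$.**

**Step 4: all $m$ when $d\le14$.** Take $d=14$. By Step 1 and (6), $T_{14,\theta_{14,2}}>0$ on $(0,2\pi]$. Also $\theta_{14,2}>\pi/8$.

For $\pi/8<\theta<\pi/2$ and $0<t<2\pi$, expression (9) is positive. If $\psi\ge0$, this holds because $13\sin^2(\pi/8)>1$. If $\psi<0$, then $3\pi/28<\theta+\psi<\pi/2$, and $13\sin^2(3\pi/28)>1$.

Lemmas 5 and 6 now show that $(14,m)$ gives one analytic arc for $3\le m\le6$. By (G3), the same holds for $3\le m<d/2$ in all lower degrees.

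## 6. Location of the threshold

### 6.1. The limiting weight

Let $\omega_b(t)=t^{-1/2}e^{bt}$.

**Lemma 9.** The least $b$ for which $T[\omega_b]\ge0$ on $[0,2\pi]$ is $b_*$.

*Proof.* The set of such $b$ is closed. It contains no $b\le0$, since then $\omega_b$ is strictly decreasing.

It contains $b=1$. Indeed, let $k=\pi+q$ with $0<q\le\pi$. Since $e^{-s}\sin s\le1/e$ for $s\ge0$, the negative part of the integral is at most $2\sqrt\pi\,e^{q-1}<2e^q$. The positive part is at least $e^q(e^\pi+1)/(2\sqrt{2\pi})>4e^q$.

Let $b\in(0,1]$ be the least element. By minimality, $T=T[\omega_b]$ vanishes at some $k\in[\pi,2\pi]$. By Lemma 6, $T\ge0$ on $(0,\infty)$, so $T'(k)=0$ as well. With $\zeta^2=(i-b)k$, this says that
$$\int_0^kt^{-1/2}e^{(b-i)t}\,\mathrm dt=\sqrt{\pi k}\;\frac{\operatorname{erf}\zeta}{\zeta}\tag{10}$$
vanishes. Here $|\zeta|^2\le2\sqrt2\,\pi<9$. The only zero of $\operatorname{erf}$ in the open first quadrant with modulus below $3$ is $\zeta_1$; the next is $2.2446\ldots+2.6165\ldots i$ [FCC]. So $(b,k)=(b_*,k_*)$. ∎

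### 6.2. Explicit bounds

Put $\theta_*=\arctan b_*=\pi\kappa=0.2569\ldots$ and $\eta=t/d$. By (8), $(\log(W_{d,\theta}/\omega_b))'=B-b$, where
$$B(t)=\Big(1-\frac1d\Big)\tan\psi+\frac{\cot(\theta+\psi)}{2d}+\frac{\eta^{-1}-\cot\eta}{2d}.\tag{11}$$
Under $(*)$, $B$ is strictly decreasing in $t$ on $(0,d\theta)$. Indeed, the positivity of (9) and the bound $\csc^2\eta-\eta^{-2}\le1$ give $\partial_\psi B>\frac{d-1}{2d}-\frac1{2d}>0$.

*Upper bound.* Let $d\ge15$ and $\theta=\theta_*+2\pi/d$. Then $\sin^2\theta\ge4\theta^2/\pi^2\ge32\kappa/d$, so $(*)$ holds. Also $\theta+\theta_*<\pi/3$. For $0<t<2\pi$ it follows that
$$B(t)>B(2\pi)\ge b_*+\frac1d\Big(\frac12\cot\frac\pi3-b_*\Big)>b_* .$$
By Lemmas 5 and 9, $(d,\theta)$ is good. By (2), (G1) and (G2), every $m\ge\kappa d+\frac94$ is one-cut. This includes $m=\lfloor d/2\rfloor$.

*Lower bound.* Let $(d,\theta)$ be good. Then $\omega_{B(0)}/W_{d,\theta}$ is strictly increasing, so Lemmas 5 and 9 give
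$$b_*\le B(0)\le\tan\theta+\frac1{4d\theta}.$$
By $(*)$ we have $d\theta^2>1$. If $\theta<\theta_*$, then $\theta_*-\theta\le1/(4d\theta)<\theta/4$, and so $\theta>\frac45\theta_*>\frac15$. In all cases, therefore,
$$\theta>\theta_*-\frac5{4d}.$$
By (2), every one-cut case with $m\ge3$ has $m>\kappa d-\frac12$.

Define $m_*(d)$ as the least $m\ge2$ for which $(d,m)$ is one-cut. Section 5, (G1)–(G3) and these bounds prove the main assertion of Theorem 1, the claim of analyticity, and parts (a) and (b).

### 6.3. Proof of Theorem 1(c)

By §6.2 and (G2), for large $d$ the good angles form an interval $[\Theta_d,\pi/2)$ with $\Theta_d=\theta_*+O(1/d)$. As in Lemma 9, $T_{d,\Theta_d}$ has a double zero $k_d\in[\pi,2\pi]$. That is,
$$\int_0^{k_d}e^{-it}W_{d,\Theta_d}(t)\,\mathrm dt=0.\tag{12}$$
By (11), $B(t)=b_*+\varepsilon-(1+b_*^2)t/d+O(d^{-2})$ uniformly on $(0,2\pi]$, where
$$\varepsilon=(1+b_*^2)(\Theta_d-\theta_*)+\frac1d\Big(\frac{1-b_*^2}{4b_*}-b_*\Big).$$
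So $W_{d,\Theta_d}$ is a constant multiple of
$$\omega_{b_*}(t)\Big(1+\varepsilon t-\frac{1+b_*^2}{2d}t^2+O(d^{-2})\Big).$$
For $b=b_*$, the integral (10) vanishes in $[\pi,2\pi]$ only at $k_*$, and its $k$-derivative is nonzero there. Hence $k_d=k_*+O(1/d)$.

Put $\lambda=b_*-i$ and $M_r=\int_0^{k_*}t^{r-1/2}e^{\lambda t}\,\mathrm dt$. Then $M_0=0$, and integration by parts gives
$$M_1=\sqrt{k_*}\,e^{\lambda k_*}/\lambda,\qquad M_2=\Big(k_*-\frac3{2\lambda}\Big)M_1 .$$
Dividing (12) by $\sqrt{k_*}\,e^{\lambda k_*}$ yields
$$\frac{k_d-k_*}{k_*}+\frac\varepsilon\lambda-\frac{1+b_*^2}{2d}\Big(\frac{k_*}\lambda-\frac3{2\lambda^2}\Big)=O(d^{-2}).$$
The imaginary part gives $\varepsilon=\big((1+b_*^2)k_*-3b_*\big)/(2d)+O(d^{-2})$. Therefore
$$\Theta_d=\theta_*+\frac1d\Big(\frac{k_*}2-\frac1{4b_*}\Big)+O(d^{-2}).$$
Laplace's asymptotic formula [Sz, §8.21] gives
$$\theta_{d,m}=\frac{(m-\frac14)\pi}{d-\frac12}+O(d^{-2}),$$
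uniformly for $m/d$ near $\kappa$. Since $m_*(d)$ is the least $m$ with $\theta_{d,m}\ge\Theta_d$, part (c) follows. ∎

## 7. Proof of Theorem 3 and Theorem 1(d)

We use a folding argument, in the spirit of polarization. Put $\alpha=m\pi/d$. Let $H_\pm$ be the closed half-planes bounded by $e^{\pm i\alpha}\mathbb R$ that contain $1$. Their intersection is the wedge $\Lambda=\{|\arg z|\le\alpha\}$.

Let $f_\pm$ fix $H_\pm$ and reflect its complement into it. These maps preserve $|z|$ and $\operatorname{Re}z^d$, and they do not increase distances. They strictly increase the real part of every point they move. In particular, $\operatorname{Re}V\circ f_\pm\ge\operatorname{Re}V$.

**The support lies in $\Lambda$.** Take $\Gamma$ from Lemma 4. The curve $f_\pm(\Gamma)$ is admissible. Every probability measure on it is the image of a measure on $\Gamma$ whose energy is no larger. So $f_\pm(\Gamma)$ is a maximizer, and (A) gives $\Sigma\subset H_\pm$.

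By uniqueness in (A), $\Sigma$ is symmetric under conjugation, so it is contained in neither boundary line. Comparing distances to the points of $\Sigma$ now gives
$$u(f_\pm(z))>u(z)\qquad\text{whenever }f_\pm(z)\ne z.\tag{13}$$

**Counting the arcs.** Removing the zeros of $Q$ from $\Sigma$ leaves $N$ open analytic arcs. Choose one point on each, and let $X$ be the set $\{u\ge0\}$ with these $N$ points removed. The points cut $\Gamma$ into $N+1$ pieces.

No two pieces can be joined by a piecewise analytic path in $X$. Such a shortcut would give an admissible curve in $\{u\ge0\}$ that misses a point of $\Sigma$, contrary to Lemma 4.

Each piece contains a zero $e\in\Sigma$ of $Q$. At least three trajectories leave $e$, and $u=0$ on them. At most two lie in $\Sigma$, and $u$ changes sign across any other. So $e$ is accessible from a component of $\{u>0\}$. By the maximum principle, this component is unbounded. Hence $e$ can be joined in $X$ to any large circle $|z|=r$.

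Apply $f_+$ and $f_-$ alternately to this path. The point $e$ stays fixed, and by (13) the path stays in $X$. Its far end has a finite orbit under the two reflections, and each move increases its real part. So after finitely many steps the far end lies in $\Lambda$.

As $r\to\infty$, $r^{-d}u(re^{i\psi})$ converges in $C^1$ to $(-1)^m\cos(d\psi)/(2d)$. So for large $r$, the set $X\cap\Lambda\cap\{|z|=r\}$ consists of $m+1$ arcs. Different pieces of $\Gamma$ are joined to different arcs. Hence $N+1\le m+1$, which proves Theorem 3.

For $m=2$ and $d\ge15$, the support is disconnected by Section 5, and it is a union of at most two analytic arcs. This proves Theorem 1(d). ∎
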